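# A short proof that vanishing curvature preserves the essential spectrum of a planar waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Kříž proved that a curved planar strip whose curvature vanishes at infinity has the same essential spectrum as the straight strip, for Dirichlet, Neumann and mixed boundary conditions. We give a proof of under a page, with the same hypotheses. It uses no Weyl criterion, approximate eigenfunctions, bracketing or elliptic regularity. Two supplementary sections reprove their other main results, with better constants, and find the necessary and sufficient condition on the curvature in the Dirichlet case.

## 1. The theorem and its known proofs

### Setting

Let $\Gamma:\mathbb R\to\mathbb R^2$ be a unit-speed $C^2$ embedding with signed curvature $k$. For $d>0$ put
$$S=\mathbb R\times(0,d),\qquad \mathcal L(s,u)=\Gamma(s)+u\,\Gamma'(s)^\perp,\qquad \Omega=\mathcal L(S),$$
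where $\perp$ is rotation by $\pi/2$. As in [KK], we assume throughout that $\mathcal L$ is injective on $S$, that $k$ is bounded, and that $d\sup k<1$. The Jacobian $h(s,u)=1-uk(s)$ then satisfies $c\le h\le 1/c$ for some $c>0$.

We consider three boundary conditions. The table gives the lowest eigenvalue $E$ of $-\partial_u^2$ on $(0,d)$ and its normalized eigenfunction $\chi$.

| Case | at $u=0$ | at $u=d$ | $E$ | $\chi(u)$ |
|---|---|---|---|---|
| D | Dirichlet | Dirichlet | $\pi^2/d^2$ | $\sqrt{2/d}\,\sin(\sqrt E\,u)$ |
| DN | Dirichlet | Neumann | $\pi^2/(4d^2)$ | $\sqrt{2/d}\,\sin(\sqrt E\,u)$ |
| N | Neumann | Neumann | $0$ | $1/\sqrt d$ |

Thus every $g\in W^{1,2}(0,d)$ that vanishes at the Dirichlet endpoints satisfies
$$\int_0^d g'\chi'=E\int_0^d g\chi,\qquad \int_0^d|g'|^2\ge E\int_0^d|g|^2. \tag{1}$$

Let $V\subset W^{1,2}(S)$ consist of the functions with zero trace on the Dirichlet sides. In the coordinates $(s,u)$, the Laplacian of $\Omega$ is the self-adjoint operator $H\ge0$ in $L^2(S,h\,ds\,du)$ associated with the form
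$$Q(\psi,\phi)=\int_S\big(h^{-1}\,\partial_s\psi\,\partial_s\bar\phi+h\,\partial_u\psi\,\partial_u\bar\phi\big),\qquad \psi,\phi\in V.$$
We write $Q[\psi]=Q(\psi,\psi)$. Integrals are with respect to Lebesgue measure, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ include the weight $h$.

**Theorem 1** ([KK, Theorem 4.1]). *If $k(s)\to0$ as $|s|\to\infty$, then $\sigma_{\rm ess}(H)=[E,\infty)$ in all three cases.*

### Previous proofs

The difficulty is that $k$ need not be differentiable. The natural approximate eigenfunctions, cut-off plane waves times $\chi$, then need not lie in the domain of $H$. Earlier work such as [DE] therefore made assumptions on derivatives of $k$. I know of three ways to avoid them.

1. **Bracketing and plane waves.** In [KK], Neumann bracketing gives $\inf\sigma_{\rm ess}(H)\ge E$. The other inclusion uses a Weyl criterion for quadratic forms, stated in [DDI] and proved in [KL], together with estimates of cut-off plane waves in the dual of $V$. A variant appears in [K08]. The 2026 survey [K26, §8.6] also uses bracketing and cut-off plane waves.
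2. **Transfer of singular sequences.** Chenaud, Duclos, Freitas and Krejčiřík [CDFK] obtain both inclusions for Dirichlet tubes from one dual-norm estimate. This is the shortest waveguide proof I know. It rests on a stronger version of the form criterion, with supports escaping to infinity, for whose proof they refer to an argument in [DDI].
3. **Compact resolvent differences.** There are general stability theorems for operators with rough coefficients [OS, GG]. Since the perturbation is of second order, this route needs a regularity or decay-preservation argument to prove compactness. One then applies Weyl's theorem.

### What is new

The main contribution is the proof in Section 2. Instead of constructing approximate solutions, we suppose that the resolvent exists, apply it to one fixed function, and slide the bend off to infinity. A weak limit then gives an $L^2$ solution of an ordinary differential equation that has none.

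This removes the form criterion, the dual space, the singular sequences and their error estimates. No perturbation theorem replaces them, and even the spectrum of the straight strip is not assumed. The only tools are the spectral theorem, weak compactness, Plancherel's theorem and Rellich's theorem on a rectangle.

Translation to infinity is a classical idea, which underlies the theory of limit operators [RRS, LS]. We use no result of that theory, and I have not seen the idea applied to this theorem. Step 2 of the proof is a standard compactness argument, used here in place of bracketing.

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves all the other main results of [KK] and improves their eigenvalue bounds. Section 4 extends the proof to a condition on $k$ that is also necessary in case D. To my knowledge this characterization is new.

## 2. Proof of Theorem 1

**Step 1: $[E,\infty)\subset\sigma_{\rm ess}(H)$.** Suppose that some $\lambda\ge E$ is not in $\sigma(H)$. Let $H_n$ be the operator with curvature $k_n=k(\cdot+n)$ and weight $h_n=1-uk_n$. Translation makes $H_n$ unitarily equivalent to $H$, so the norm of $(H_n-\lambda)^{-1}$ does not depend on $n$.

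Put $f(s,u)=e^{-s^2}\chi(u)$ and $\psi_n=(H_n-\lambda)^{-1}f$. Then $(\psi_n)$ is bounded in $L^2(S)$, and for all $\phi\in V$
$$\int_S\big(h_n^{-1}\,\partial_s\psi_n\,\partial_s\bar\phi+h_n\,\partial_u\psi_n\,\partial_u\bar\phi\big)=\int_S h_n(\lambda\psi_n+f)\bar\phi. \tag{2}$$
Taking $\phi=\psi_n$ shows that $(\psi_n)$ is bounded in $V$. So a subsequence converges weakly in $V$ to some $\psi$.

Now take $\phi=\eta(s)\chi(u)$ with real $\eta\in C_c^\infty(\mathbb R)$. Since $h_n\to1$ uniformly on the support of $\phi$, the limit of (2) is
$$\int_S\big(\partial_s\psi\,\eta'\chi+\partial_u\psi\,\eta\chi'\big)=\int_S(\lambda\psi+f)\,\eta\chi .$$
By (1), this says that the $L^2$ function $v(s)=\int_0^d\psi(s,u)\chi(u)\,du$ is a weak solution of
$$-v''+(E-\lambda)v=e^{-s^2}. \tag{3}$$
Its Fourier transform is therefore $\sqrt\pi\,e^{-p^2/4}/(p^2+E-\lambda)$. This has a real pole, so it is not in $L^2(\mathbb R)$, a contradiction.

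Hence $[E,\infty)\subset\sigma(H)$. This half-line has no isolated points, so it lies in $\sigma_{\rm ess}(H)$.

**Step 2: $\inf\sigma_{\rm ess}(H)\ge E$.** On each cross-section, $m(s)=\min_u h(s,u)$ is positive and $m\ge h-d|k|$. So (1) gives, for $\psi\in V$,
$$Q[\psi]\ge\int_S m\,|\partial_u\psi|^2\ge E\int_S m\,|\psi|^2\ge E\|\psi\|^2-Ed\int_S|k|\,|\psi|^2. \tag{4}$$

Let $\mu>\inf\sigma_{\rm ess}(H)$. The spectral subspace of $[0,\mu]$ is infinite-dimensional, so there is an orthonormal sequence $(e_n)$ with $Q[e_n]\le\mu$. It is bounded in $V$ and tends weakly to $0$. By Rellich's theorem, $e_n\to0$ in $L^2$ of every rectangle $\{|s|<R\}$. Since $k$ vanishes at infinity, $\int_S|k||e_n|^2\to0$. Now (4) gives $\mu\ge E$. ∎

## 3. The other main results of [KK]

In this section $k$ need not vanish at infinity. When it does, any spectrum below $E$ is discrete by Theorem 1. For integrable $k$ we write $\alpha=\int_{\mathbb R}k$.

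**Theorem 2** ([KK, Theorems 4.2–4.4 and Proposition 4.1]).

- (a) *In case N, $\inf\sigma(H)=0$.*
- (b) *In case D, if $k\not\equiv0$, then $\inf\sigma(H)<E$.*
- (c) *In case DN, let $k\not\equiv0$ be either integrable with $\alpha\le0$, or periodic. Then $\inf\sigma(H)<E$.*
- (d) *In case DN, let $k$ be negative somewhere, and let $n\ge1$. For all small $d$, the spectral subspace of $[0,E)$ has dimension at least $n$.*
- (e) *In case DN, if $k\ge0$, then $\inf\sigma(H)\ge E$.*

Part (b) goes back to [ES, GJ], and our proof of (b) and (c) is a version of the Goldstone–Jaffe argument [GJ]. Parts (a) and (d) are proved as in [KK]. Part (e) and a first version of (c) are due to Dittrich and Kříž [DK]. Freitas and Krejčiřík [FK] reproved (e) using eigenvalue monotonicity for annuli. Here it follows directly from Picone's classical identity.

### Basic identities

Put $q=Q-E\langle\cdot,\cdot\rangle$. Applying the identity in (1) to $g=h\phi$ gives, for $\phi\in V$ and almost every $s$,
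$$\int_0^d h\,(\chi'\partial_u\phi-E\chi\phi)\,du=k\int_0^d\chi'\phi\,du. \tag{5}$$
Hence, for real $\eta\in W^{1,2}(\mathbb R)$,
$$q(\phi,\eta\chi)=\int_S\big(h^{-1}\partial_s\phi\,\eta'\chi+k\,\phi\,\eta\chi'\big), \tag{6}$$
$$q[\eta\chi]=\int_S h^{-1}\eta'^2\chi^2+b\int_{\mathbb R}k\eta^2. \tag{7}$$
Here $b=\int_0^d\chi\chi'$ equals $1/d$ in case DN and $0$ otherwise.

Next let $w=\chi'/\chi$. Let $\psi$ be smooth on $\bar S$, have bounded support, and vanish near the Dirichlet sides. Such functions are dense in $V$. For $\phi=|\psi|^2/\chi$, Picone's identity reads $\chi'\partial_u\phi=|\partial_u\psi|^2-|\partial_u\psi-w\psi|^2$. So (5) gives
$$\int_S h\big(|\partial_u\psi|^2-E|\psi|^2\big)=\int_S h\,|\partial_u\psi-w\psi|^2+\int_S kw|\psi|^2 .$$
Using this first with $k=0$ and the triangle inequality, and then with the given $k$, we get
$$\|w\psi\|_{L^2(S)}\le2\|\partial_u\psi\|_{L^2(S)},\qquad q[\psi]\ge\int_S kw|\psi|^2. \tag{8}$$
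The first inequality extends to all $\psi\in V$ by density, and then so does the second.

### Proof of Theorem 2

Fix a real $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\eta_n=\eta(\cdot/n)$. Then $\int\eta_n'^2\to0$.

(a) By (7), $Q[\eta_n\chi]\to0$, while $\|\eta_n\chi\|\to\infty$.

(b), (c) We claim that $\lim q[\eta_n\chi]\le0$. By (7), the limit is $0$ in case D and $\alpha/d$ in the integrable DN case. A periodic $k$ has mean zero, as we show below. Then $k=K''$ with $K$ periodic, and $\int k\eta_n^2=\int K(\eta_n^2)''=O(1/n)$. This proves the claim.

Suppose that $q\ge0$. The Cauchy–Schwarz inequality for $q$ gives $q(\phi,\eta_n\chi)\to0$ for every $\phi\in C_c^\infty(S)$. By (6), this quantity equals $\int_Sk\chi'\phi$ for large $n$. Hence $k\chi'=0$, so $k=0$, a contradiction.

It remains to show that a curvature of period $T$ has mean zero. We use Hopf's secant homotopy. There is an orientation-preserving isometry $M$ with $\Gamma(s+T)=M\Gamma(s)$. If $M$ had a fixed point, $\Omega$ would be bounded, whereas its area is $\int_Sh=\infty$. So $M$ is a translation. The $T$-periodic loops
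$$s\mapsto\frac{\Gamma(s+t)-\Gamma(s)}t,\qquad 0<t\le T,$$
avoid the origin and deform $\Gamma'$ (at $t=0$) into a constant (at $t=T$). So the winding number $\frac1{2\pi}\int_0^Tk$ of $\Gamma'$ is zero.

(d) Choose nonzero real $\xi_1,\dots,\xi_n\in C_c^\infty(\{k<0\})$ with disjoint supports. There $h\ge1$, so (7) gives $q[\xi_j\chi]\le\int\xi_j'^2+d^{-1}\int k\xi_j^2<0$ for small $d$. Thus $q$ is negative definite on an $n$-dimensional space.

(e) In case DN we have $w\ge0$, so (8) gives $q\ge0$. ∎

### Bounds on the lowest eigenvalue

**Theorem 3.** *Let $\operatorname{supp}k\subset[-s_0,s_0]$, and put $\ell=\int_{-s_0}^{s_0}\int_0^dh\chi^2>0$. In case D, and in case DN with $\alpha\le0$,*
$$\inf\sigma(H)\le E-\kappa^2,\qquad \kappa=\frac{B}{1+\sqrt{1+B\ell}},$$
*where*
$$B=\frac{64\,\alpha^2}{27\pi^2\big(\ell+\frac{2d}{\sqrt3\,\pi}\big)}\ \text{ in case D},\qquad B=-\frac\alpha d\ \text{ in case DN}.$$

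Explicitly, $\ell=2s_0-\alpha d/2$ in case D and $\ell=2s_0-\alpha d(\frac12+\frac2{\pi^2})$ in case DN. In this notation, [KK, Theorem 4.5] is the same bound with $\kappa$ replaced by
$$\frac{B}{\sqrt{4/3}+\sqrt{4/3+B\ell}}$$
and, in case D, with $\frac{2d}{\sqrt3\pi}$ replaced by the larger number $\frac{4d}{3\pi}$. Both changes decrease $\kappa$. So Theorem 3 implies that result, and is strictly stronger when $\alpha\ne0$.

*Proof.* We give the trial functions of [KK] exponential tails. For $a>0$ let $\zeta_a(s)=e^{-a(|s|-s_0)_+}$. By (7),
$$q[\zeta_a\chi]=a+b\alpha,\qquad \|\zeta_a\chi\|^2=\ell+1/a .$$
If $\alpha=0$, let $a\to0$. Otherwise $\kappa>0$ and $\ell\kappa^2+2\kappa=B$, that is, $\kappa-B=-\kappa^2(\ell+1/\kappa)$. So it suffices to find $\psi\in V$ with
$$q[\psi]=\kappa-B,\qquad \|\psi\|^2\le\ell+1/\kappa .$$
In case DN, take $\psi=\zeta_\kappa\chi$.

In case D, put $\chi_2=\sqrt{2/d}\,\sin(2\pi u/d)$, $\nu=\sqrt{3E}$ and $\phi=\zeta_\nu\chi_2$. Set $A=\nu^2\ell+2\nu$ and $\beta=8\alpha/(3d)$, so that $B=\beta^2/A$. Direct integration gives
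$$\int_0^d\chi\chi_2=0,\quad \int_0^d\chi'\chi_2=\frac8{3d},\quad \int_0^du\chi\chi_2=-\frac{16d}{9\pi^2},\quad \int_0^du\chi_2^2=\frac d2 .$$
Using (6), and (7) with $(\chi_2,4E)$ in place of $(\chi,E)$, we obtain
$$q[\phi]=A,\quad q(\phi,\zeta_\kappa\chi)=\beta,\quad \langle\phi,\zeta_\kappa\chi\rangle=\frac{2\beta}{\nu^2},\quad \|\phi\|^2=\ell+\frac1\nu\le\frac A{\nu^2}.$$
Thus $\psi=\zeta_\kappa\chi-(\beta/A)\phi$ satisfies $q[\psi]=\kappa-B$ and $\|\psi\|^2\le\ell+1/\kappa-3B/\nu^2$. ∎

## 4. The sharp condition

The proof of Theorem 1 extends to curves whose tangent turns less and less over arcs of any fixed length:
$$\lim_{|s|\to\infty}\int_s^{s+t}k(r)\,dr=0\qquad\text{for every }t\in\mathbb R. \tag{W}$$
Since $k$ is bounded, this convergence is locally uniform in $t$. For the same reason, (W) is equivalent to $k(\cdot+s)\to0$ weak-∗ in $L^\infty(\mathbb R)$ as $|s|\to\infty$.

**Theorem 4.** *In all three cases, (W) implies $\sigma_{\rm ess}(H)=[E,\infty)$. In case D, if (W) fails, then $\inf\sigma_{\rm ess}(H)<E$.*

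For example, $k(s)=a\sin(s^2)$ satisfies (W) but does not tend to zero. For small $a>0$ the strip is admissible. Indeed, $\theta(s)=\int_0^sk$ then satisfies $|\theta|<\pi/4$, and $\mathcal L$ is injective because, for $s<s'$,
$$\big(\mathcal L(s',u')-\mathcal L(s,u)\big)\cdot\Gamma'(s)=\int_s^{s'}h(r,u')\cos\big(\theta(r)-\theta(s)\big)\,dr>0 .$$

*Proof.* **Step 1 under (W).** Only the passage to the limit in (2) changes. We use an oscillating test function, as in homogenization theory [T]. Let
$$\tau_n(s,u)=s-u\int_0^sk_n,\qquad \phi_n=\eta(\tau_n)\chi\in V.$$
Since $\partial_s\tau_n=h_n$, we have $|\tau_n|\ge c|s|$, so the $\phi_n$ are supported in a fixed rectangle. By (W),
$$\phi_n\to\eta\chi,\qquad h_n^{-1}\partial_s\phi_n\to\eta'\chi,\qquad \partial_u\phi_n\to\eta\chi'$$
uniformly. Insert $\phi_n$ in (2), replace these three functions by their limits, and apply (5) to $\psi_n$ with curvature $k_n$. This gives
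$$\int_S\big(\partial_s\psi_n\,\eta'\chi+k_n\psi_n\,\eta\chi'\big)=\int_Sh_n\big((\lambda-E)\psi_n+f\big)\eta\chi+o(1).$$
Along the subsequence, $\psi_n\to\psi$ in $L^2$ of rectangles by Rellich's theorem. Also $k_n\to0$ and $h_n\to1$ weak-∗. So the limit is again (3).

**Step 2 under (W).** Take $e_n$ as before, and let $\rho_n(s)=\int_0^dw|e_n|^2\,du$. By the first inequality in (8) and density, $\rho_n'=2\operatorname{Re}\int_0^dw\,\bar e_n\,\partial_se_n\,du$. The same inequality and Cauchy–Schwarz show that $(\rho_n)$ is bounded in $W^{1,1}(\mathbb R)$ and tends to $0$ in $L^1_{\rm loc}$.

For $j\in\mathbb Z$, integration by parts gives
$$\Big|\int_j^{j+1}k\rho_n\Big|\le2\varepsilon_j\int_j^{j+1}\big(|\rho_n|+|\rho_n'|\big),\qquad \varepsilon_j=\max_{0\le t\le1}\Big|\int_j^{j+t}k\Big| .$$
Since $\varepsilon_j\to0$ as $|j|\to\infty$, it follows that $\int_{\mathbb R}k\rho_n\to0$. By (8), $\mu-E\ge q[e_n]\ge\int k\rho_n$, so $\mu\ge E$.

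**Necessity in case D.** Suppose that $\inf\sigma_{\rm ess}(H)\ge E$, so that the negative part of $H-E$ is compact. Let $|s_n|\to\infty$ and $k(\cdot+s_n)\to k_\infty$ weak-∗. By weak-∗ compactness, (W) follows once we show that $k_\infty=0$.

For $\phi\in V$, the translates $\phi(\cdot-s_n,\cdot)$ tend weakly to $0$. Hence $\liminf q[\phi(\cdot-s_n,\cdot)]\ge0$. Since $h^{-1}\le c^{-1}$, this implies
$$q_\infty[\phi]:=\int_S\Big(c^{-1}|\partial_s\phi|^2+(1-uk_\infty)\big(|\partial_u\phi|^2-E|\phi|^2\big)\Big)\ge0 .$$
Formulas (6) and (7) hold for $q_\infty$, with $c^{-1}$ and $k_\infty$ in place of $h^{-1}$ and $k$. The Cauchy–Schwarz argument for Theorem 2(b) therefore gives $k_\infty=0$ almost everywhere. ∎
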